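\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Berker--Kadanoff phase of the Potts model\\ on a torus and on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the square-lattice $Q$-state Potts model in the region $0<Q<4$,
$-2<v<-Q/2$, where $v={\rm e}^J-1$. This region lies inside the
Berker--Kadanoff phase predicted by Saleur. Although the cluster weights have
both signs, we show by a combinatorial regrouping that the diagonal transfer
matrix obeys the Perron--Frobenius theorem at every level, for all widths above
an explicit bound. This determines the dominant eigenvalue. The real limit
points of the partition function zeros are exactly the Beraha numbers on a
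cylinder, and exactly $Q=1,2,3$ on a torus. Away from these values the bulk
free energy exists and is continuous, and at each of them it drops by a finite
amount. Finally, winding interfaces carry at least half of the six-vertex
partition function on every torus, at all temperatures in the region.
\end{abstract}

\section{Introduction}

The partition function of the $Q$-state Potts model on a graph $G=(V,E)$ is the
polynomial \cite{FK}
\begin{equation}
 Z=\sum_{E'\subseteq E}Q^{n(E')}v^{|E'|},
\end{equation}
where $n(E')$ counts the clusters of $E'$. We take for $G$ the square lattice
in its diagonal orientation. Each row is a ring of $L$ spins, and each spin is
joined to the two nearest spins of the next row. The {\em torus} has $2N$ rows
and is periodic in both directions. The {\em cylinder} has $2N+1$ rows and free
ends.

Richard and Jacobsen \cite{RJ} proved the formula of Read and Saleur \cite{RS}
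for the amplitudes with which the eigenvalues of the transfer matrix enter $Z$
on a torus. Their motivation was the antiferromagnetic regime, and they left
open the role played there by the Beraha numbers $B_p=4\cos^2(\pi/p)$, with $p$
an integer. By the Beraha--Kahane--Weiss theorem \cite{BKW}, an amplitude
affects the zeros of $Z$ only when its eigenvalue is dominant. The problem is
therefore to identify the dominant eigenvalue when $v<0$.

Saleur \cite{Saleur} predicted that the region $|v+2|<\sqrt{4-Q}$, $0<Q<4$, is
a critical phase, which he called the Berker--Kadanoff (BK) phase. In it the
dominant eigenvalue should lie in a sector with marked clusters, and its
contribution should cancel at the Beraha numbers. Zeros should then accumulate
at these numbers, and the free energy should be singular there; see also
\cite{JSaleur}. The argument applies the Coulomb gas on the solvable curve
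$v=-\sqrt Q$ and the renormalisation group away from it, and is not rigorous.
Exact computations on narrow strips support it \cite{SS,JS}. For general
parameters, however, even the existence of the free energy has been unclear
\cite{JSS}.

The rigorous results we know of concern other situations. For $-1\le v\le-Q$,
which forces $Q\le1$, Tutte's expansion over spanning trees has non-negative
weights. Kassel and Wilson \cite{KW} used it to give the model a probabilistic
meaning. Jackson and Sokal \cite{JaS} found zero-free regions for general
graphs with $Q\le32/27$. Nachtergaele, Spitzer and Starr \cite{NSS} ordered the
levels of the ferromagnetic XXZ chain, which corresponds to $Q\ge4$, by
applying the Perron--Frobenius theorem in the link basis. We borrow this idea.
Closest to our subject, Mactabi \cite{Mactabi} recently obtained real chromatic
roots near each Beraha number, using triangulations built to suit that number.

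Here we treat the square lattice itself, at arbitrarily large width and on an
open set of parameters which reaches every $Q\in(0,4)$. Put
\begin{equation}
 \alpha=-Q/v,\qquad \beta=-v,\qquad \mu=\max(\alpha,\beta).
\end{equation}
We assume that
\begin{equation}
 0<\alpha,\beta<2,\qquad\mbox{that is,}\qquad Q>0,\quad -2<v<-Q/2.
 \label{region}
\end{equation}
This region contains the curve $v=-\sqrt Q$ for $0<Q<4$, and the chromatic line
$v=-1$ for $0<Q<2$. At fixed $v$ and $L$, let $I$ be the open interval of those
$Q$ for which moreover
\begin{equation}
 L(2-\mu)>2. \label{width}
\end{equation}
We call $Q$ a {\em limit point} if each of its complex neighbourhoods contains
zeros of $Z$ for infinitely many $N$. We write $Q=4\cos^2(\pi/p)$ with $p>2$
real.

\medskip\noindent{\bf Theorem.} {\em Assume (\ref{region}).
\begin{enumerate}
\item[(A)] On the torus, for $Q\in I$, the dominant eigenvalue is simple and
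lies at level $1$ if $Q<2$, and at level $2$ if $Q>2$. For $Q\ne1,2,3$ and $N$
large, $Z$ has the sign of $(Q-1)(Q-2)(Q-3)$. The limit points in $I$ are
exactly those of $1,2,3$ which lie in $I$, and each is a limit of real zeros.
\item[(B)] On the cylinder, for $Q\in I$, $p\notin\mathbb Z$ and $N$ large,
$v^{-|V|}Z$ has the sign $(-1)^{\lfloor p\rfloor-1}$. The limit points in $I$
are exactly the Beraha numbers in $I$, and each is a limit of real zeros.
\item[(C)] There is a continuous function $f(Q,v)\ge\log|v|+\log(3-\mu)$ such
that
\[
 \lim_{L\to\infty}\lim_{N\to\infty}|V|^{-1}\log|Z|=f(Q,v)
\]
on the cylinder if $Q$ is not a Beraha number, and on the torus if
$Q\ne1,2,3$. In the excluded cases $|Z|\le Q^{L+2N}|v|^{2LN}$, so that the free
energy drops by at least $\log(3-\mu)>0$.
\item[(D)] Let $Y_h$ be the weight of the oriented interfaces of total winding
$h$ on the torus (see Sec.~\ref{sec:flux}). For all $L,N\ge1$ and all $h$,
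\[
 Y_h\ge0\qquad\mbox{and}\qquad Y_{(0,0)}\le\tfrac12\sum_{h}Y_h .
\]
\end{enumerate}}

Part (A) answers the question of \cite{RJ} in the region (\ref{region}): on a
torus only the integer Beraha numbers matter. Part (D) is the sense in which we
prove criticality. In a massive phase, whether ordered or disordered, winding
interfaces would become negligible on large square tori.

Section~\ref{sec2} sets up the transfer matrix and the algebraic tools. In
section~\ref{sec3} we remove the signs from the transfer matrix, and in
section~\ref{sec4} we compare its levels. The four parts of the theorem are
derived in section~\ref{sec5}.

\section{Algebraic preliminaries}
\label{sec2}

\subsection{Definition of the sectors}

We use the loop representation \cite{BaKW}. The edges between two rows of spins
are diagonals of a ring of $2L$ square tiles. The corners of a tile are
alternately black (spins) and white (dual spins). Each tile carries two
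strands. These leave its black corners connected if the edge is in $E'$, and
its white corners otherwise.

Draw the part of the lattice already built as a disc. Its rim carries $2L$
{\em sites}, where the strands end, separated by alternately black and white
{\em gaps}. Let $m\in\{0,2,\dots,2L\}$. A {\em state with $m$ legs} joins $m$
sites to the centre by legs and pairs the others by arcs, without crossings.
Arcs avoid the centre, and the winding of the legs is not recorded.

The legs and arcs cut the disc into black and white {\em faces}. Those which
touch the centre are the {\em roots}. There is one root if $m=0$, and there are
$m$ otherwise. An arc {\em covers} the adjacent face on its side away from the
centre. Each face other than a root is covered by exactly one arc.

The states with $m$ legs span a space $\cV_m$ of dimension
$\binom{2L}{L-m/2}$. Let $\cW_1$ be spanned by the states of $\cV_0$ with a
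black root. Let $\cW_0$ be spanned by the non-crossing pairings of the sites,
with no face distinguished, and let $\pi:\cV_0\to\cW_0$ forget the root.
Inequalities between vectors or matrices are meant entrywise in these bases.

\subsection{Structure of the transfer matrix}

Add a ring of tiles, in a configuration $\sigma$, to a state $s$. Each tile
connects exactly one of the two faces next to its site to the new rim. We say
that it {\em serves} this face. A face served by no tile is {\em closed}. Every
other face reaches the new rim, so a loop is formed, or two legs are joined,
only along the boundary of a closed face.

Put $\alpha_F=\alpha$ for a black face $F$ and $\alpha_F=\beta$ for a white
one. The row operator $R$ is the sum over all $\sigma$, with a factor
$-\alpha_F$ for each closed face which is not a root. Roots are treated as
follows.
\begin{enumerate}
\item In $\cV_0$, a closed root has weight $z+z^{-1}$. Its boundary is erased,
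and the face which then contains the centre is the new root.
\item In $\cW_1$, a closed root has weight $0$.
\item In $\cV_m$ with $m>0$, a closed root has weight $0$. A leg crossing a
fixed radial seam gets a factor $z^{\pm1}$ according to its direction.
\end{enumerate}
We take $z=1$ unless stated otherwise. A row exchanges the colours of the gaps,
and we use the same symbols for both colourings. The transfer matrix is
$T=R^2$.

Let $b(s)$ be the number of black faces of $s$. Suppose that a row takes $s$ to
$s'$ and closes $i$ black and $j$ white faces, none of them a root. By Euler's
relation it contains $L+b(s)-b(s')-i+j$ edges. Its cluster weight is therefore
\begin{equation}
 Q^iv^{L+b(s)-b(s')-i+j}=v^{L}\,v^{b(s)-b(s')}(-\alpha)^i(-\beta)^j .
\end{equation}
Thus $v^{2L}T$ is diagonally conjugate to the cluster transfer matrix. Its
levels $0$ and $1$ are $\cW_0$ and $\cW_1$. At level $l\ge2$ there is one block
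$T_{l,D}$ for each character $D$ of the cyclic group $C_l$. This block acts on
$\cV_{2l}$, each term being multiplied by the value of $D$ on the permutation
of the $l$ black roots.

The main result of \cite{RJ} is proved configuration by configuration, and so
applies to our lattice. It states that on the torus
\begin{equation}
 v^{-|V|}Z=\tr_{\cW_0}T^N+(Q-1)\tr_{\cW_1}T^N
 +\sum_{l=2}^L\sum_D b^{(l,D)}\tr T_{l,D}^N . \label{RJ}
\end{equation}
The $b^{(l,D)}$ are polynomials in $Q$. We need only the one with $l=2$ and $D$
trivial, which is $Q(Q-3)/2$.

\subsection{Definition of the $Y_h$}
\label{sec:flux}

On the torus, give each contractible loop the weight $-\alpha$ or $-\beta$,
according to whether the colour just inside it is black or white. Orient the
non-contractible loops in all possible ways. Let $h=(m,m')$ be their net
numbers of crossings of a time slice and of the seam, and let $Y_h$ be the
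total weight at given $h$. Up to a common factor, the $Y_h$ are the partition
functions at fixed fluxes of the staggered six-vertex model of \cite{BaKW}.
Clearly $Y_{-h}=Y_h$. For $m\ge0$ one has
\begin{equation}
 \sum_{m'}Y_{(m,m')}z^{m'}=\tr_{\cV_m}T^N . \label{flux}
\end{equation}

This is the usual equality of traces in the link and arrow representations
\cite{DSZ,MS}, and we recall why it holds for each configuration. Stack many
copies of the configuration, and let $t$ be the number of strands crossing the
stack. If $t=0$, exactly one state is reproduced, and each non-contractible
loop contributes $z+z^{-1}$. If $t>0$, a reproduced state consists of the arcs
on top of the stack, together with any state on the $t$ other sites which is
invariant under the cyclic shift of the strands. Bracket matching identifies
states with $m$ legs and arrow configurations of flux $m$, compatibly with
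shifts. The invariant arrow configurations are the orientations of the
non-contractible loops.

\subsection{Useful properties of the Jones--Wenzl projectors}
\label{sec:JW}

In this subsection every loop has weight $-\nu$, where $\nu=\sqrt Q$. For two
pairings, $(s,s')$ denotes $-\nu$ raised to the number of loops obtained by
gluing them. Put $[j]=\sin(j\pi/p)/\sin(\pi/p)$ and $k=\lceil p\rceil-1$. Then
$[1],\dots,[k]$ are positive, and
\begin{equation}
 \gamma=-[k+1]/[k]\ge0,\qquad\mbox{with $\gamma=0$ if and only if }p\in\mathbb Z .
\end{equation}
Condition (\ref{width}) implies $k\le L$. Indeed it gives $L\ge2$ and
$\nu\le\mu<2-2/L\le2\cos\frac{\pi}{L+1}$. The last step is an equality for
$L=2$, and follows from $1-\cos x\le x^2/2$ for $L\ge3$.

In terms of the Temperley--Lieb generators $e_j$, the projectors
$P_1,\dots,P_k$ are given by
\begin{equation}
 P_1=1,\qquad P_{j+1}=P_j+\frac{[j]}{[j+1]}P_je_jP_j . \label{wenzl}
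\end{equation}
We use the following standard facts \cite{Jones,Wenzl}. The projector $P_j$
contains the identity with coefficient $1$, absorbs $P_{j-1}$, and is killed by
an arc between adjacent points on either side. Closing its last strand gives
$-([j+1]/[j])P_{j-1}$.

Apply $P_j$ to $j$ consecutive end points of a diagram. If an arc joins two of
them, the result is zero. Otherwise no loop is formed. By induction,
(\ref{wenzl}) therefore shows that $P_j$ has non-negative coefficients and acts
on pairings as a non-negative matrix.

Let $y_{k-1}$ be $P_{k-1}$ applied to the first $k-1$ sites of the fully nested
pairing of $2k-2$ sites. For $M\ge k$ define a vector on $2M$ sites by
\begin{equation}
 y_M=P_k\,C\,y_{M-1}.
\end{equation}
Here $C$ inserts an arc on two new sites, numbered $k$ and $k+1$, and $P_k$
acts on the first $k$ sites. Then $y_M\ge0$. Also $y_M\ne0$, because the
identity terms produce at each step a pairing with no arc among the first $k$
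sites.

Let $\cap_i$ join the sites $i$ and $i+1$. We claim that $\cap_iy_M$ is a
non-negative multiple of $y_{M-1}$.
\begin{enumerate}
\item It is $0$ for $i<k$, and $\gamma y_{M-1}$ for $i=k$.
\item For $M=k$ and $i>k$ it is $0$, since $y_k$ is $P_k$ applied to the fully
nested pairing.
\item For $M>k$ it is $y_{M-1}$ if $i=k+1$. If $i\ge k+2$ it is
$P_kC\cap_{i-2}y_{M-1}$, and induction on $M$ applies.
\end{enumerate}
Every pairing contains an arc $(i,i+1)$. Hence for $L\ge k$ we have
$(y_L,s)=c\,(y_{k-1},s')$ for some pairing $s'$, where $c\ge0$ contains a
factor $\gamma$ or $0$. Now $(y_{k-1},s')$ equals $(-1)^{k-1}[k]$ if $s'$ is
fully nested, and vanishes otherwise. We conclude that
\begin{equation}
 \begin{cases}
 (y_L,s)=0\mbox{ for all $s$} & \mbox{if }p\in\mathbb Z,\\
 (-1)^{k-1}(y_L,s)\ge0\mbox{ for all $s$, strictly for some $s$}
   & \mbox{if }p\notin\mathbb Z.
 \end{cases} \label{JWsign}
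\end{equation}
For strictness, take $i=k$ at every step. The first case is the familiar
vanishing of $P_{p-1}$ at $Q=B_p$; see for instance \cite{FeK}.

\section{Positivity of the transfer matrix}
\label{sec3}

\subsection{Regrouping of the tiles}
\label{sec:regroup}

Let the arc $a$ cover the face $F$, and let $F'$ be the face on its other side.
Fix all tiles except the two at the ends of $a$, and suppose that no fixed tile
serves $F$. Consider the three settings of these two tiles in which at most one
of them serves $F$. In one setting $F$ is closed. In the other two we call $F$
{\em dangling}. Thus a face is dangling if it is served by exactly one tile,
and this tile lies at an end of the arc covering it.

The three settings give the same diagram, apart from the loop around $F$. Their
weights $(-\alpha_F,1,1)$ may therefore be replaced by $(0,\theta_F,\theta_F)$,
where
\begin{equation}
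 \theta_F=1-\alpha_F/2\in(0,1).
\end{equation}
The only other face touched by these two tiles is $F'$. In all three settings
it is served from an end of $a$, which does not cover it, so it is neither
closed nor dangling. The replacement can thus be made for all faces, one after
the other.

Let $\sigma(s)$ be the diagram obtained by adding $\sigma$ to $s$, with any
closed roots left unevaluated. We have shown that
\begin{equation}
 Rs=\sum_\sigma w_s(\sigma)\,\sigma(s),\qquad
 w_s(\sigma)=\begin{cases}0&\mbox{if a non-root face is closed,}\\
 \prod_{F\ \rm dangling}\theta_F&\mbox{otherwise.}\end{cases}
 \label{pos}
\end{equation}
In particular $R\ge0$ on $\cW_1$ and on every $\cV_m$. For general $z$, its
entries are Laurent polynomials with non-negative coefficients.

\subsection{The level zero}

In $\cW_0$ there is no root, and one negative weight survives. Choose a face
$F_0$ of a pairing $s$ as root, give it the weight $\eta$ when it is closed,
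and forget the root after the row is added. By (\ref{pos}) the resulting map
$\cV_0\to\cW_0$ has the form $A+\eta B$, with $A,B\ge0$. Thus
\begin{equation}
 R\pi=A-\alpha_{F_0}B,\qquad \pi R|_{\cW_1}=A|_{\cW_1},\qquad
 \pi R|_{\cV_0}=A+2B. \label{AB}
\end{equation}
We show that (\ref{width}) implies $A\ge2B$, that is, positivity at $\eta=-2$.

The faces and arcs of $s$ form a tree. For any face $F$, consider the
configuration in which each tile serves the face further from $F$ in this tree.
It closes only $F$, and it reproduces the pairing $s$.

Number the arcs $a_1,\dots,a_L$ so that each comes before those which separate
it from $F_0$, and let $a_j$ cover $F_j$. If the two tiles of every arc serve
the face it covers, we get the term $-2s$. Sort the other configurations by the
first $j$ for which the tiles of $a_j$ do not both serve $F_j$.

For given $j$, no other tile serves $F_j$, so the three settings on $a_j$
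combine into a factor $2-\alpha_{F_j}$. In all of them the face $F'$ across
$a_j$ is served. The arcs $a_{j+1},\dots,a_L$ form a tree containing $F'$, and
no other face of this tree is served by a tile of $a_1,\dots,a_j$. We can
therefore regroup the remaining tiles as in Sec.~\ref{sec:regroup}, with $F'$
as root. All the new weights are non-negative, since $\eta=-2$ gives
$\theta_{F_0}=0$. The term in which every remaining tile serves the face
further from $F'$ has weight $1$ and gives $s$. The image of the rooted state
under $A-2B$ is thus at least
\begin{equation}
 \Big(\sum_{j=1}^L(2-\alpha_{F_j})-2\Big)s\ \ge\ \big(L(2-\mu)-2\big)s\ \ge\ 0 .
\end{equation}
It follows that $A-\alpha_{F_0}B\ge\frac{2-\mu}{2}A\ge\frac{2-\mu}4(A+2B)$,
which means
\begin{equation}
 R\pi\ge\frac{2-\mu}{4}\,\pi R|_{\cV_0}\ge0 . \label{levelzero}
\end{equation}

\subsection{Primitivity}
\label{sec:prim}

Let $L\ge2$. The two rows in which all strands turn the same way serve every
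gap, and shift the state by one site to the left or right. So $T$ has positive
diagonal entries, and positive entries for the rotation by two sites.

Reversing one tile in such a row composes the shift with a generator $e_i$, and
leaves a single gap unserved. Call an arc {\em small} if the face it covers has
only one gap. If $(i,i+1)$ is a small arc, then $e_{i+1}$ and $e_{i-1}$ slide
it across the neighbouring strand and close no face. Hence $T$ has a positive
entry for each such slide.

Slides connect all states with the same number of legs and, if $m=0$, the same
colour of the root. This is trivial when there is no arc, or when $m=0$ and
there is one arc. In general, slide a small arc of each of the two states to
the same place, delete it, and use induction. Any slide of the smaller state
can be performed in the larger one, by moving the extra arc out of the way and
back. Finally, in $\cV_0$ the colour of the root is changed by closing it.

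Thus $T$ is primitive on $\cW_1$ and on each $\cV_m$. Under (\ref{width}) it is
also primitive on $\cW_0$, by (\ref{levelzero}). We denote the
Perron--Frobenius eigenvalues by $\lambda_0$ on $\cW_0$, by $\lambda_1$ on
$\cW_1$, and by $\Lambda_m$ on $\cV_m$.

The matrix on $\cV_4$ stays primitive when the two black roots are labelled.
To exchange them, start with four consecutive legs and only small arcs, slide
every arc across two legs, and rotate back by two sites. The labelled matrix is
the direct sum of the two blocks $T_{2,D}$. The block with $D$ non-trivial
therefore has spectral radius strictly less than $\Lambda_4$. For any $l$ and
$D$, the spectral radius of $T_{l,D}$ is at most $\Lambda_{2l}$, by
(\ref{pos}).

\section{Ordering of the levels}
\label{sec4}

\subsection{Comparison of two sectors}

Let $\Phi\ge0$ be a non-zero map from one sector to another. Suppose that, for
both colourings,
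\begin{equation}
 R\Phi-\Phi R=\delta\Delta,\qquad \delta\in\mathbb R,\quad\Delta\ge0,\quad\Delta\ne0 .
 \label{compare}
\end{equation}
Then $T\Phi-\Phi T=\delta(R\Delta+\Delta R)$. Multiply on the left and right by
the positive eigenvectors of the two sectors. This shows that {\em the
eigenvalue of the target minus that of the source has the sign of $\delta$}.
For example, (\ref{AB}) gives $R\pi-\pi R=-\alpha B$ on $\cW_1$, so
$\lambda_0<\lambda_1$. Together with (\ref{levelzero}) and the obvious bound
$\lambda_1\le\Lambda_0$, we obtain under (\ref{width})
\begin{equation}
 \Big(\frac{2-\mu}{4}\Big)^2\Lambda_0\le\lambda_0<\lambda_1\le\Lambda_0 .
 \label{order0}
\end{equation}

The other maps we need are non-negative deformations of the homomorphisms
between standard modules found by Graham and Lehrer \cite{GL}. Let $u\ge0$ be a
combination of states on $m$ sites which is invariant under rotation by two
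sites. For $s\in\cV_m$, let $\Phi s=s\circ u$ be obtained by placing $u$ at the
centre and attaching it to the legs of $s$. By (\ref{pos}),
\begin{equation}
 (R\Phi-\Phi R)s=\sum_{\sigma\ \rm closes\ a\ root}w_s(\sigma)\,\sigma(s)\circ u .
 \label{defect}
\end{equation}
The roots of $s$ correspond to the gaps of $u$. A closed root acts on $u$ by a
{\em cap}, which joins the two sites adjacent to that gap. Any given root can
be closed alone with $w_s(\sigma)=1$. For this, let the tiles of each arc serve
the face it covers, and let the tiles of the legs serve all the other roots.

\subsection{The higher levels}

For $m\ge4$, take $u=\sum_Fu_F$, where $u_F$ has a small arc over the gap $F$
and legs at the other $m-2$ sites. Apply a cap to the gap $F$. The term $u_F$
gives $-\alpha_F$ times the state with only legs, and its two neighbours each
give this state once. All other terms vanish, because two legs are joined. The
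total factor is $2-\alpha_F>0$, and a second cap gives zero.

For $m=2$, let $u$ be the sum of the two rooted states on two sites. At most
one root can be closed, and a cap on $F$ again gives the factor $2-\alpha_F$.

In both cases (\ref{compare}) holds with $\delta>0$ for
$\Phi:\cV_m\to\cV_{m-2}$. Hence
\begin{equation}
 \Lambda_0>\Lambda_2>\Lambda_4>\dots>\Lambda_{2L}. \label{order1}
\end{equation}

\subsection{The levels one and two}

On four sites there are three states with a black root. In $x_0$ the root
contains both black gaps. In $x_1$ and $x_2$ the black gaps are separate faces,
and the root is the first or the second. Take
\begin{equation}
 u=\alpha x_0+x_1+x_2,
\end{equation}
so that $\Phi$ maps $\cV_4$ to $\cW_1$. Let $x$ be the state on two sites with
a black root. A cap on a black gap takes $u$ to $(\alpha+0-\alpha)x=0$. A cap
on a white gap takes $u$ to
\begin{equation}
 (-\alpha\beta+1+1)\,x=(2-Q)\,x .
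\end{equation}
Every term of (\ref{defect}) is therefore $2-Q$ times a non-negative vector,
except when both white roots $W$ and $W'$ are closed. Such a term equals
$-\beta(2-Q)w_s(\sigma)s'$ for some state $s'$.

In that case, reverse the tile on one of the two legs bounding $W'$. This gives
two configurations in which only $W$ is closed, and each of them determines
$\sigma$. They have the same $w_s$ as $\sigma$, because tiles on legs serve
only roots. Once $W$ is capped, $W'$ is covered by the arc of $x$, and the
three configurations form a triple as in Sec.~\ref{sec:regroup}. Their sum is
$(2-\beta)(2-Q)w_s(\sigma)s'$.

Thus (\ref{compare}) holds with $\delta=2-Q$, and
\begin{equation}
 \operatorname{sign}(\lambda_1-\Lambda_4)=\operatorname{sign}(2-Q).
 \label{order2}
\end{equation}
The two levels cross exactly at $Q=2$, whatever the width and the temperature.

\section{Zeros, free energy and interfaces}
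\label{sec5}

\subsection{Zeros on the torus}

Let $Q\in I$ and $Q\ne2$. By (\ref{order0}), (\ref{order1}), (\ref{order2})
and the end of Sec.~\ref{sec:prim}, a single eigenvalue $\lambda$ in (\ref{RJ})
exceeds all others in modulus. For $Q<2$ it is $\lambda_1$, with amplitude
$Q-1$. For $Q>2$ it is $\Lambda_4$, with amplitude $Q(Q-3)/2$.

This eigenvalue stays simple and dominant in a complex neighbourhood of $Q$,
where $Z/(v^{|V|}\lambda^N)$ converges uniformly to the amplitude. So $Q$ is
not a limit point unless it equals $1$, $2$ or $3$. Since $|V|$ is even, $Z$
has for large $N$ the sign of the amplitude, which is that of
$(Q-1)(Q-2)(Q-3)$. This sign changes at $1$, $2$ and $3$, so real zeros
converge to each of them that lies in $I$. This proves (A).

\subsection{Zeros on the cylinder}

Glue two pairings along their rims to form a sphere, with $i$ black and $j+1$
white regions, and put $\Gamma(s,s')=(-\alpha)^i(-\beta)^j$. Let $s_0$ be the
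pairing in which the black gaps are separate faces. A planar edge set with $i$
clusters and $j$ independent cycles has $|V|-i+j$ edges, whence
\begin{equation}
 v^{-|V|}Z=s_0^{\,t}\,\Gamma\,T^Ns_0 .
\end{equation}
The matrices $\Gamma$ and $\Gamma T$ are symmetric, by reflection of the
sphere.

Let $Q\in I$, and let $\psi$ and $\varphi$ be the positive right and left
eigenvectors of $T$ on $\cW_0$, with $\varphi^t\psi=1$. Then $\Gamma\psi$ is a
left eigenvector for $\lambda_0$, or zero. So $\Gamma\psi=\kappa\varphi$ for
some real $\kappa$, and the amplitude of $\lambda_0$ is
$\kappa\,\varphi(s_0)^2$.

To find the sign of $\kappa$, note that the sphere carries $i+j$ loops and that
$j-i=L-b(s)-b(s')$. Therefore
\begin{equation}
 \Gamma(s,s')=d(s)\,d(s')\,(s,s'),\qquad d(s)=(\beta/\nu)^{L/2-b(s)}>0 .
\end{equation}
Pairing $\Gamma\psi=\kappa\varphi$ with the vector $y_L/d$ gives
\begin{equation}
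 \kappa\sum_s\frac{y_L(s)\varphi(s)}{d(s)}=\sum_s(y_L,s)\,d(s)\psi(s).
\end{equation}
The sum on the left is positive. By (\ref{JWsign}), $\kappa$ vanishes if $p$ is
an integer, and has the sign $(-1)^{\lfloor p\rfloor-1}$ otherwise. Part (B)
now follows by the same convergence and sign-change arguments as (A).

\subsection{The free energy at generic $Q$}

We display the width in $\Lambda_0(L)$. The sum $Y(L,N)=\sum_hY_h$ gives weight
$2$ to each non-contractible loop on an array of $2L\times2N$ tiles, so it is
symmetric in $L$ and $N$. By (\ref{flux}) it is a sum of non-negative traces,
over spaces of total dimension $4^L$. Using (\ref{order1}) at width $N$, we get
\begin{equation}
 \tr_{\cV_0}T^N\le Y(L,N)=Y(N,L)\le4^N\Lambda_0(N)^L .
\end{equation}
Take $LN$-th roots and let $N\to\infty$. This gives
\begin{equation}
 \Lambda_0(L)^{1/L}\le4^{1/L}\liminf_{N\to\infty}\Lambda_0(N)^{1/N}.
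\end{equation}
Letting $L\to\infty$ shows that the following limit exists:
\begin{equation}
 f(Q,v)=\log|v|+\lim_{L\to\infty}\frac1{2L}\log\Lambda_0(L).
\end{equation}
The dominant eigenvalues found above lie between $\lambda_0$ and $\Lambda_0$.
By (\ref{order0}), they differ from $\Lambda_0$ by a factor bounded uniformly
in $L$. So $f$ is the free energy whenever the dominant amplitude does not
vanish.

By (\ref{pos}), the entries of $T$ on $\cV_0$ are polynomials in $1-\alpha/2$
and $1-\beta/2$, of degree at most $2L$ and with non-negative coefficients.
Hence $(2L)^{-1}\log\Lambda_0$ is a Lipschitz function of the logarithms of
these two variables, uniformly in $L$. This shows that $f$ is continuous.

For the lower bound, sum $w_s(\sigma)$ over the tiles of one arc at a time,
starting next to the root. At each step the two tiles enter only the factor of
the face $F$ covered by that arc. Their sum is $4$ if another tile serves $F$,
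and $1+2\theta_F=3-\alpha_F$ otherwise. Each column of $R$ on $\cV_0$ thus has
sum at least $(3-\mu)^L$, and $f\ge\log|v|+\log(3-\mu)$.

\subsection{The free energy at the Beraha numbers}

We now use a positive definite representation in which the local operators are
contractions. An argument of this kind also controls the subdominant sectors in
\cite{Mactabi}.

Let $Q=B_p$ with $p\ge3$. The form which gives weight $+\nu$ to each loop is
positive semi-definite on pairings \cite{Jones}, and we pass to the quotient
Hilbert spaces. Inserting an arc between adjacent sites has norm $\sqrt\nu$, as
does its adjoint, the cap. Each generator $e_i$, now with $e_i^2=\nu e_i$, is
self-adjoint.

On the cylinder, $Z=\nu^{|V|}\sum_{E'}\nu^{\#\rm loops}\xi^{|E'|}$ with
$\xi=v/\nu$. A row is built by inserting an arc, carrying one of its ends
across the $2L$ strands, and capping. The crossings are alternately $1+\xi e_i$
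and $\xi+e_i$. Their norms are at most $\max(1,|1-\beta|)=1$ and
$|\xi|\max(1,|1-\alpha|)=|\xi|$ respectively. Since $\|s_0\|^2=\nu^L$,
\begin{equation}
 |Z|\le\nu^{(2N+1)L}\,\nu^L\big(\nu|\xi|^L\big)^{2N}=Q^{L+N}|v|^{2LN}.
\end{equation}

On the torus with $Q=1,2,3$, use the spin representation, of dimension $Q^L$.
Fix the value of the first spin of a row, and replace the spins one at a time
by those of the next row. Each replacement applies the $Q\times Q$ matrix
$(1+v\delta_{ab})$. Its eigenvalues are among $v$ and $v(1-\alpha)$, so its
norm is at most $|v|$. The other $L$ edges act diagonally, with entries $1$ or
$1-\beta$. Summing over the fixed spin, a row has norm at most $Q|v|^L$, whence
$|Z|\le Q^{L+2N}|v|^{2LN}$. This completes the proof of (C).

\subsection{Winding interfaces}

That $Y_h\ge0$ follows from (\ref{flux}) and (\ref{pos}). For the second claim
of (D), we show that a periodic history with a marked cluster always contains
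winding strands.

By (\ref{pos}), $\tr_{\cW_1}T^N$ is a sum over an initial state and $2N$ rows
which close no face and return to that state. In such a history each arc
becomes part of exactly one arc of the next state. An arc bordering the root
becomes part of an arc bordering the root. After $2N$ rows we obtain a map from
the non-empty set of arcs bordering the initial root to itself.

Choose a cycle of this map, of length $l$ say. Its arcs have $l$ distinct
images at every intermediate time. Cut these arcs, and pull their ends through
the root to the centre. The same rows now define a periodic history in
$\cV_{2l}$, in which no two legs are ever joined.

Each non-root face of the new history was a non-root face before, with the same
tiles and the same covering arc. As $\theta_F<1$, the weight has not decreased.
The old history is recovered by rejoining the two legs of each white root.
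Therefore
\begin{equation}
 \tr_{\cW_1}T^N\le\sum_{m>0}\tr_{\cV_m}T^N
 =\frac12\sum_{m\ne0}\sum_{m'}Y_{(m,m')} .
\end{equation}
The same bound holds with a white root. At $z={\rm i}$ a closed root has weight
zero, so $\tr_{\cV_0}T^N$ is the sum of these two traces. By (\ref{flux}),
\begin{equation}
 Y_{(0,0)}-\sum_{m'\ne0}Y_{(0,m')}\ \le\ \sum_{m'}{\rm i}^{m'}Y_{(0,m')}
 \ \le\ \sum_{m\ne0}\sum_{m'}Y_{(m,m')} .
\end{equation}
Thus $Y_{(0,0)}\le\sum_{h\ne(0,0)}Y_h$, which proves (D).

\section{Conclusion}

In the region (\ref{region}), the regrouping (\ref{pos}) removes the signs from
the transfer matrix of the Potts model. This has allowed us to prove several of
the predicted features of the BK phase without using integrability: the
dominance of sectors with marked clusters, the accumulation of zeros at the
Beraha numbers, the jumps of the free energy, and the presence of winding
interfaces on tori of every size. At a non-integer Beraha number, the bulk free
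energy even differs between the torus and the cylinder.

Other features remain unproved. We have not computed critical exponents, nor
shown that the gaps of the transfer matrix vanish like $1/L$. The BK phase is
expected to fill the triangle $\alpha,\beta>0$, $\alpha+\beta<4$, whereas our
argument covers the square $\alpha,\beta<2$. Outside this square one of the
weights $\theta_F$ is no longer positive, and a further idea would be needed.

\begin{thebibliography}{99}
\bibitem{FK} C.M.~Fortuin and P.W.~Kasteleyn, Physica {\bf 57} (1972) 536.
\bibitem{RJ} J.-F.~Richard and J.L.~Jacobsen, {\em Eigenvalue amplitudes of the
Potts model on a torus}, math-ph/0608055.
\bibitem{RS} N.~Read and H.~Saleur, Nucl.\ Phys.\ B {\bf 613} (2001) 409.
\bibitem{BKW} S.~Beraha, J.~Kahane and N.J.~Weiss, Proc.\ Natl.\ Acad.\ Sci.\
USA {\bf 72} (1975) 4209.
\bibitem{Saleur} H.~Saleur, Commun.\ Math.\ Phys.\ {\bf 132} (1990) 657;
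Nucl.\ Phys.\ B {\bf 360} (1991) 219.
\bibitem{JSaleur} J.L.~Jacobsen and H.~Saleur, {\em The antiferromagnetic
transition for the square-lattice Potts model}, cond-mat/0512058.
\bibitem{SS} J.~Salas and A.D.~Sokal, cond-mat/0004330.
\bibitem{JS} J.L.~Jacobsen and J.~Salas, cond-mat/0407444; {\em Phase diagram
of the chromatic polynomial on a torus}, cond-mat/0703228.
\bibitem{JSS} J.L.~Jacobsen, J.~Salas and C.R.~Scullard, {\em Phase diagram of
the triangular-lattice Potts antiferromagnet}, arXiv:1702.02006.
\bibitem{KW} A.~Kassel and D.B.~Wilson, {\em Active spanning trees and
Schramm--Loewner evolution}, arXiv:1512.09122.
\bibitem{JaS} B.~Jackson and A.D.~Sokal, J.\ Combin.\ Theory B {\bf 99} (2009)
869.
\bibitem{NSS} B.~Nachtergaele, W.~Spitzer and S.~Starr, J.\ Stat.\ Phys.\
{\bf 116} (2004) 719.
\bibitem{Mactabi} R.~Mactabi, {\em Planar disk filters and real chromatic roots
at Beraha numbers}, arXiv:2610.23989.
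\bibitem{BaKW} R.J.~Baxter, S.B.~Kelland and F.Y.~Wu, J.\ Phys.\ A {\bf 9}
(1976) 397.
\bibitem{DSZ} P.~Di Francesco, H.~Saleur and J.-B.~Zuber, J.\ Stat.\ Phys.\
{\bf 49} (1987) 57.
\bibitem{MS} A.~Morin-Duchesne and Y.~Saint-Aubin, {\em A homomorphism between
link and XXZ modules over the periodic Temperley--Lieb algebra},
arXiv:1203.4996.
\bibitem{Jones} V.F.R.~Jones, Invent.\ Math.\ {\bf 72} (1983) 1.
\bibitem{Wenzl} H.~Wenzl, C.\ R.\ Math.\ Rep.\ Acad.\ Sci.\ Canada {\bf 9}
(1987) 5.
\bibitem{FeK} P.~Fendley and V.~Krushkal, Geom.\ Topol.\ {\bf 13} (2009) 709.
\bibitem{GL} J.J.~Graham and G.I.~Lehrer, Enseign.\ Math.\ {\bf 44} (1998) 173.
\end{thebibliography}

\end{document}
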